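\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rh}[1]{\rho_{\mathrm{#1}}}
\newcommand{\rhk}{\rho_{\mathrm{col},k}}

\title{Sharp Connectivity Thresholds in Random Graph Models\\ with Limited Dependencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that disjoint edges of a random graph on $n$ vertices are independent. How large must the edge probabilities be to force connectivity with positive probability? Lengler, Martinsson, Petrova, Schnider, Steiner, Weber and Welzl gave five meanings to this hypothesis. For two of them the limiting threshold remained unknown, and we determine it in both cases. For matching independence the threshold is $1-\sqrt{8/n}+O(1/n)$. For edge-subgraph independence it is exactly $\frac12(1-\tan^2\frac{\pi}{2n})$. We also find the exact threshold for pairwise independence.

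For the coloring model only the limit of the threshold was known. We determine its exact value for all sufficiently large $n$, which proves the conjecture of Badakhshian, Falgas-Ravry and Sharifzadeh in this range. We also show that $n-1$ colors are needed to attain this value.
\end{abstract}

\section{Introduction}

A random graph with mutually independent edges of positive probability has a positive chance of being connected. This can fail once edges with a common endpoint may depend on each other, even if all edge probabilities are large. Lengler et al.~\cite{LMP} asked how large they can be, and found that the answer depends on the form of independence required of disjoint edges.

\begin{definition}[\cite{LMP}]
Let $G$ be a random graph on $[n]$, and let $X_e$ be the event that $e$ is an edge of $G$. Its distribution is
\begin{itemize}
\item \emph{pairwise independent} (pw) if $X_e$ and $X_f$ are independent whenever $e\cap f=\varnothing$;
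\item \emph{matching independent} (mat) if the events $X_e$, $e\in M$, are mutually independent for every matching $M$;
\item \emph{edge-subgraph independent} (esub) if $X_e$ is independent of $G[W]$ whenever $e\cap W=\varnothing$;
\item \emph{subgraph independent} (sub) if $G[U]$ and $G[W]$ are independent whenever $U\cap W=\varnothing$;
\item a \emph{coloring model} (col) if the vertices draw colors independently, each from its own distribution, and each $X_{\{u,v\}}$ is determined by the colors of $u$ and $v$.
\end{itemize}
\end{definition}

Each condition implies the ones above it. For a condition $\mathrm{X}$, let $\rh{X}(n)$ be the supremum of those $p$ for which some distribution satisfying $\mathrm{X}$ has all edge probabilities at least $p$ and is \emph{never connected}, that is, connected with probability $0$. We write $\rhk(n)$ for the threshold of coloring models with at most $k$ colors per vertex. Table~\ref{tab} compares our results with the earlier ones.

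\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
Condition & Known from \cite{LMP} & This paper\\\hline
Coloring model & limit $(3-\sqrt5)/2$ & exact value for large $n$\\
Edge-subgraph independence & between $\frac12-o(1)$ and $\frac34$ & $\frac12(1-\tan^2\frac\pi{2n})$\\
Matching independence & between $\frac12-o(1)$ and $1-\frac2n$ & $1-\sqrt{8/n}+O(1/n)$\\
Pairwise independence & $1-\frac2n-O(n^{-2})$ & $1-\frac2{n-2}$ for $n\ge6$
\end{tabular}
\caption{Connectivity thresholds.}\label{tab}
\end{table}

\subsection{Related Work}

Subgraph independence is known in percolation theory as $1$-independence. Day, Falgas-Ravry and Hancock~\cite[Thm.~16]{DFH} proved that
\begin{equation}\label{eq:sub}
\rh{sub}(n)=\tfrac12\bigl(1-\tan^2\tfrac{\pi}{2n}\bigr)\qquad(n\ge2).
\end{equation}

Coloring models are equivalent to the weighted multipartite graphs of the density Tur\'an problem, studied by Bondy, Shen, Thomass\'e and Thomassen~\cite{BSTT} and by Nagy~\cite{Nagy}. In that language, Badakhshian, Falgas-Ravry and Sharifzadeh~\cite{BFS} conjectured that for every $n\ge4$,
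\begin{equation}\label{eq:conj}
\rh{col}(n)=\frac{n-2}{2(n-1)^2}\Bigl(3n-4-\sqrt{5n^2-16n+12}\Bigr).
\end{equation}
The lower bound was found independently in \cite{BFS} and \cite{LMP}. The known upper bounds were $\frac12-\frac1{4n-6}$, with an improvement for $n=4$~\cite{BFS}, and $\frac{3-\sqrt5}{2}+o(1)$~\cite{LMP}. Recently McGuigan~\cite{McG} solved the analogous problem for Hamilton cycles asymptotically. She also solved the connectivity problem exactly for large balanced complete bipartite host graphs.

\subsection{Detailed Results}

For $a,b\ge2$, let $\lambda(a,b)$ be the smaller root $p$ of
\begin{equation}\label{eq:lambda}
\Bigl(1-\frac{a}{a-1}\,p\Bigr)\Bigl(1-\frac{b}{b-1}\,p\Bigr)=p.
\end{equation}
This root is strictly increasing in $a$ and in $b$, and it equals $\frac{3-\sqrt5}2-\Theta(\frac1a+\frac1b)$. The right-hand side of \eqref{eq:conj} is $\lambda(n-1,n-1)$.

\begin{theorem}\label{thm:main}
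There is a constant $\kappa_0$ such that the following hold.

\smallskip\noindent\textbf{Pairwise independence:} For all $n\ge6$,
\[\rh{pw}(n)=1-\frac2{n-2}.\]
\textbf{Matching independence:} For all $n\ge4$,
\[
\frac{n}{n+2\sqrt{2n+1}}\le\rh{mat}(n)\le
\begin{cases}\dfrac{n}{n+2\sqrt{2n}}&\text{if $n$ is even},\\[3mm]
\dfrac{\sqrt{2n-5}+1}{\sqrt{2n-5}+5}&\text{if $n$ is odd}.\end{cases}
\]
\textbf{Edge-subgraph independence:} For all $n\ge2$,
\[\rh{esub}(n)=\tfrac12\bigl(1-\tan^2\tfrac\pi{2n}\bigr).\]
\textbf{Coloring model:} Equation \eqref{eq:conj} holds for all $n>\kappa_0$.

\smallskip\noindent\textbf{Coloring model, $k$ colors:} If $\kappa:=\min(k,n-1)\ge\kappa_0$, then
\[\lambda(\kappa,\kappa)\le\rhk(n)\le\lambda(n-1,\kappa).\]
\end{theorem}

The two bounds on $\rh{mat}(n)$ differ by $O(1/n)$, and by $O(n^{-3/2})$ for even $n$. The upper bound is attained for $n=4,5,6$ by \eqref{eq:sub}, and for $n=8$ by the bound $\rh{mat}(8)\ge\frac12$ of \cite{LMP}. For $n\le5$, pairwise and matching independence coincide, so $\rh{pw}(n)$ is now known for every $n$.

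The last part of the theorem gives $\rh{col}(n)>\rho_{\mathrm{col},n-2}(n)$ for large $n$. Hence the least number of colors attaining $\rh{col}(n)$ is exactly $n-1$, which answers a question of \cite{LMP} for large $n$. It also gives $\rhk(n)=\frac{3-\sqrt5}2-\Theta(1/k)$, uniformly for $n>k\ge\kappa_0$.

\subsection{Open Questions}

We do not prove \eqref{eq:conj} for every $n\ge4$, and we do not compute $\kappa_0$. Proposition~\ref{prop:two} shows that the conjectured value suffices, for every $n$, for a weaker conclusion than connectivity. We expect that $\rhk(n)=\lambda(\kappa,\kappa)$ for all $\kappa\ge2$. The exact value of $\rh{mat}(n)$ for general $n$ also remains open.

\subsection{Proof Techniques}

For matching independence, the upper bound is a switching argument on maximum matchings. For the lower bound we take a random clique and trade away its only connected outcome, keeping all expected matching counts fixed.

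For edge-subgraph independence we use the recursion behind \eqref{eq:sub}, which is due to Day, Falgas-Ravry and Hancock. Our only contribution here is to note that it holds under the weaker hypothesis.

The coloring model takes most of the work. We first show that a nearly extremal model has a color of very large degree. This step adapts the argument of \cite{LMP} with two large neighborhoods and their ``obligate'' vertices. We then identify a vertex that behaves like the special vertex of the extremal construction. Hall's theorem gives an obstruction for almost each of its colors, and averaging over these obstructions yields the exact bound.

\subsection{Paper Overview}

Section~\ref{sec:prelim} contains two reductions. Section~\ref{sec:bounds} proves Theorem~\ref{thm:main}, one condition at a time.

\section{Preliminaries}\label{sec:prelim}

Call a distribution \emph{symmetric} if it is invariant under permutations of the vertices.

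\begin{lemma}\label{lem:sym}
Let $\mathrm X\in\{\mathrm{pw},\mathrm{mat},\mathrm{esub}\}$ and $0<p<\rh{X}(n)$. Then some symmetric, never connected distribution satisfies $\mathrm X$ and has all edge probabilities equal to $p$.
\end{lemma}
\begin{proof}
Take a never connected distribution satisfying $\mathrm X$ with edge probabilities at least $p$. Keep each present edge $e$ independently with probability $p/\Pr[X_e]$, which preserves $\mathrm X$. When all edge probabilities equal $p$, condition $\mathrm X$ is a system of linear equations in the distribution (compare the convexity lemma of \cite{LMP}). So it survives a uniformly random relabeling of the vertices.
\end{proof}

We also use the following result of \cite{LMP}: every coloring model has the same distribution as one with at most $2^{\binom n2}+1$ colors per vertex. Thus $\rh{col}(n)=\rhk(n)$ for all large $k$, and the fourth part of Theorem~\ref{thm:main} follows from the fifth.

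\section{Bounds on $\rho$}\label{sec:bounds}

\subsection{Pairwise Independence}

\begin{lemma}\label{lem:pw}
For $n\ge6$, we have $\rh{pw}(n)=\frac{n-4}{n-2}$.
\end{lemma}
\begin{proof}
With probability $\frac{n(n-4)}{(n-2)^2}$, take a clique on a uniformly random set of $n-1$ vertices. Otherwise take the empty graph. Each edge has probability $\frac{n-4}{n-2}$, and each pair of disjoint edges has probability $(\frac{n-4}{n-2})^2$. This proves the lower bound.

We claim that a disconnected graph $G$ has at most $\binom{n-3}2e(G)$ ordered pairs of disjoint edges. If $G-u-v$ is disconnected for every edge $uv$, then each of these graphs has at most $\binom{n-3}2$ edges, and the claim follows. Otherwise $G$ is the disjoint union of an edge and a graph with $m$ edges, say. The number of pairs is then at most $2m+m\binom{n-4}2\le m\binom{n-3}2$, as $n\ge6$.

Taking expectations in a distribution from Lemma~\ref{lem:sym} gives $p^2\binom{n-2}2\le p\binom{n-3}2$, that is, $p\le\frac{n-4}{n-2}$.
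\end{proof}

\subsection{Matching Independence}

\begin{lemma}\label{lem:matup}
The upper bounds on $\rh{mat}(n)$ in Theorem~\ref{thm:main} hold.
\end{lemma}
\begin{proof}
Take a distribution from Lemma~\ref{lem:sym}, and put $N=\lfloor n/2\rfloor$ and $t=(1-p)/p$. Let $Z_i$ count the $N$-edge matchings of $K_n$ that contain exactly $i$ non-edges of $G$. By matching independence,
\[\E Z_i=\tbinom Ni t^i\,\E Z_0\qquad\text{and}\qquad\E Z_0>0.\]
Fix a disconnected $G$ with $Z_0>0$, and split $[n]$ into non-empty sets $A,B$ with no edge between them.

If $n$ is even, then $|A|=2a$ and $|B|=2b$ with $a+b=N$. Given a perfect matching of $G$, we can replace one edge in $A$ and one in $B$ by two crossing pairs in $2ab$ ways. The result has exactly two non-edges, and it determines the original matching. So $Z_2\ge2abZ_0\ge2(N-1)Z_0$. Taking expectations gives $t^2\ge4/N=8/n$.

If $n$ is odd, we may assume that $|A|=2a+1$ and $|B|=2b$, where $b\ge1$. An $N$-edge matching of $G$ misses a vertex $v\in A$. The same switching gives $Z_2\ge2abZ_0$. Replacing an edge $uu'$ in $B$ by $uv$ or $u'v$ is also reversible, so $Z_1\ge2bZ_0$. Hence $Z_1+Z_2\ge2b(a+1)Z_0\ge2NZ_0$. Taking expectations gives $(N-1)t^2+2t\ge4$, that is, $t\ge4/(1+\sqrt{2n-5})$.

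In both cases the bound follows from $p=1/(1+t)$.
\end{proof}

\begin{lemma}\label{lem:matlow}
For $n\ge4$, we have $\rh{mat}(n)\ge n/(n+2\sqrt{2n+1})$.
\end{lemma}
\begin{proof}
Let $m_i(G)$ be the number of $i$-edge matchings in the complement of $G$. A symmetric distribution is matching independent with edge probability $p$ if and only if every $i$-edge matching is entirely absent with probability $(1-p)^i$. This property depends only on the numbers $\E m_i(G)$.

Define $u>0$ by $u^2+u^3=2/n$. Let $A_s$ consist of $K_{n-s}$ and $s$ isolated vertices. Choose $A_s$ with probability proportional to the weight $\binom nsu^s$, for $0\le s\le n$, and label it at random. The result is the clique on a random set that contains each vertex independently with probability $1/(1+u)$. So it is matching independent, with $p=(1+u)^{-2}$. Its only connected outcome is $A_0$, which we now remove.

Let $D_s$ be the disjoint union of $K_s$ and $K_{n-s}$. For $s\le3$, the graphs $A_s$ and $D_s$ have $m_i=0$ for all $i\ge4$. Identify them with their vectors $(m_0,m_1,m_2,m_3)$. With $z=(n-3)(n-4)(n-5)$, these are
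\begin{align*}
A_0&=(1,0,0,0),& A_1&=(1,n-1,0,0),\\
A_2&=(1,2n-3,(n-2)(n-3),0),& D_2&=(1,2n-4,(n-2)(n-3),0),\\
A_3&=(1,3n-6,3(n-3)^2,z),& D_3&=(1,3n-9,3(n-3)(n-4),z).
\end{align*}
For $v=(0,1,n-3,0)$, we have
\[A_2-A_1=(n-2)v,\qquad A_3-D_3=3v,\qquad(n-1)D_2-A_0-(n-2)A_1=(n-1)(n-2)v.\]
By the choice of $u$, it follows that
\[
A_0+nuA_1+\tbinom n2u^2A_2+\tbinom n3u^3A_3=aA_1+(n-1)D_2+\tbinom n3u^3D_3,
\]
where $a=2-n+nu+\binom n2u^2$. Since $\binom n2u^2=\frac{n-1}{1+u}\ge(n-1)(1-u)$, we have $a>0$.

Replace the four weighted graphs on the left by the three on the right. This preserves the total weight and every $\E m_i$, and now all outcomes are disconnected. Finally, $p=1/(1+2u+u^2)$ and $(2u+u^2)^2=8/n+u^4\le8/n+4/n^2$.
\end{proof}

\subsection{Edge-Subgraph Independence}

\begin{lemma}\label{lem:esub}
For $n\ge2$, we have $\rh{esub}(n)=\rh{sub}(n)$.
\end{lemma}
\begin{proof}
Clearly $\rh{esub}(n)\ge\rh{sub}(n)$. If the inequality is strict, then \eqref{eq:sub} and Lemma~\ref{lem:sym} give a symmetric, never connected distribution with $p=\frac12(1-\tan^2\psi)$ for some $0<\psi<\frac\pi{2n}$.

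Let $E_i$ be the event that each $j\in\{2,\dots,i\}$ has a neighbor in $[j-1]$, and put $f_i=\Pr[E_i]$. Then $f_1=1$ and $f_2=p$. Let $i\ge3$. On $E_{i-1}\setminus E_i$, the event $E_{i-2}$ holds, the edge $\{i-1,i\}$ is absent, and $i-1$ has a neighbor in $[i-2]$ while $i$ has none. Exchanging $i-1$ and $i$ gives a disjoint event of the same probability. Edge-subgraph independence therefore yields $2(f_{i-1}-f_i)\le(1-p)f_{i-2}$, that is,
\[f_i\ge f_{i-1}-\frac{f_{i-2}}{4\cos^2\psi}.\]
The numbers $g_i=2\cos(i\psi)/(2\cos\psi)^i$ satisfy this recursion with equality. They have the same initial values and are positive for $i\le n$. By induction, $f_i/f_{i-1}\ge g_i/g_{i-1}>0$ for $2\le i\le n$. So $f_n>0$. This is a contradiction, since $E_n$ implies connectivity.
\end{proof}

\subsection{Coloring Models}

The lower bound is the construction of \cite{BFS,LMP}, with the vertices grouped.

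\begin{lemma}\label{lem:collow}
If $\kappa=\min(k,n-1)\ge2$, then $\rhk(n)\ge\lambda(\kappa,\kappa)$.
\end{lemma}
\begin{proof}
Split the vertices other than a special vertex $h$ into $\kappa$ non-empty groups. Color each of these vertices red with probability $q$ and blue otherwise. The red vertices form a clique. The vertex $h$ picks a uniformly random group and is joined to the blue vertices outside it. Then $h$ has no path to the group it picked. Choosing $q$ with $q^2=(1-q)(1-1/\kappa)$ makes all edge probabilities equal to $\lambda(\kappa,\kappa)$.
\end{proof}

\begin{theorem}\label{thm:colup}
If $\kappa=\min(k,n-1)$ is sufficiently large, then $\rhk(n)\le\lambda(n-1,\kappa)$.
\end{theorem}

\subsubsection{Setup}

We view a coloring model as an $n$-partite graph. Part $j$ is the set $V_j$ of colors of vertex $j$. Each color $y$ has a weight $w(y)>0$, its probability. Two colors are adjacent if they produce an edge. For a set $X$ of colors, let $N(X)$ be the set of all their neighbors, and put $\|X\|=w(X)/n$. The \emph{degree} of $y$ is $\|N(y)\|$. We write
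\[d_l(y)=w(N(y)\cap V_l)\qquad\text{and}\qquad e_{jl}=\sum_{y\in V_j}w(y)d_l(y),\]
so $e_{jl}$ is the probability of the edge $\{j,l\}$. A color $y$ \emph{sees} part $j$ if $d_j(y)>0$, and $S_j$ is the set of colors that see $j$.

A \emph{cluster} is a set of colors from distinct parts that induces a connected subgraph. It \emph{uses} the parts containing its colors, and it sees the parts that its colors see. The model is never connected if and only if no cluster uses all parts.

Put $\sigma=\frac{3-\sqrt5}2\approx0.382$ and $\tau=1-\sigma\approx0.618$. We use the identities
\[\tau^2=\sigma,\qquad\tau-\sigma=\sigma\tau,\qquad\tau(1+\tau)=1.\]

Suppose that Theorem~\ref{thm:colup} is false. Then there is a sequence of never connected models with $\kappa\to\infty$ in which all $e_{jl}\ge p>\lambda(n-1,\kappa)$. By decreasing $p$, we may assume that $p\to\sigma$. Asymptotic notation refers to this sequence and is uniform over parts and colors. We pass to subsequences when needed.

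Fix $\xi=o(1)$ with $\xi\ge\max(n^{-1/2},1/\kappa,|p-\sigma|)$. In every part the weighted average degree is at least $\sigma-2\xi$. In particular, $\|S_j\|\ge\sigma-2\xi$. Also $w(S_j\cap V_l)\ge p$ for all $l\ne j$.

We say that a color $y$ \emph{meets} $X$ if $\|N(y)\cap X\|>\xi$. We say that part $j$ is \emph{far} from $X$ if $\|S_j\cap X\|\le\xi$. In that case no color of $V_j$ meets $X$.

Suppose that $T$ is a cluster of size $O(\log n)$, and that $y$ lies in an unused part and meets $N(T)$. Then we can \emph{attach} $y$ to $T$ by adding $y$ and one color of $N(y)\cap N(T)$ from a new part. As $\xi n\ge\sqrt n$, we can do this $O(\log n)$ times while avoiding any $O(\log n)$ given parts.

\begin{lemma}\label{lem:cover}
For every cluster $T$ there is a part $j$, neither used nor seen by $T$, with
\[w(S_j\cap N(T))\le|T|+\ln n.\]
If $|T|=O(\log n)$, then $j$ is far from $N(T)$ and $\|N(T)\|\le\tau+3\xi$.
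\end{lemma}
\begin{proof}
In each unused part seen by $T$, choose independently a color of $N(T)$ with probability proportional to its weight. If $w(S_j\cap N(T))>|T|+\ln n$, then the probability that no chosen color sees $j$ is less than $e^{-\ln n}=1/n$. If this applied to all unused and unseen parts, some choice would see them all, and $T$ would extend to a cluster using every part. The last sentence follows from $\|S_j\|\ge\sigma-2\xi$.
\end{proof}

Call a part \emph{$\eps$-strong} for a color $z$ if its colors that meet $N(z)$ have weight at least $\tau+\eps$.

\begin{lemma}\label{lem:count}
Fix $\eps>0$, and let $T$ be a cluster with $|T|\le2$ and $z\in T$. Among the parts not used by $T$, the number that are $\eps$-strong for $z$ is $O(\log n)$. It is also strictly smaller than the number that are far from $N(z)$.
\end{lemma}
\begin{proof}
A random color of a strong part meets $N(z)$ and sees a given other part with probability at least $\tau+\eps+p-1\ge\eps/2$. Put $t=\lceil3\eps^{-1}\ln n\rceil$.

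Suppose that the lemma fails. Then we can pick at most $t$ colors that meet $N(z)$, lie in distinct unused parts, and together see all unused far parts. Indeed, if there are $t$ strong parts, a random choice works. If there are fewer, but at least as many as there are far parts, we use one strong part for each far part. Attaching these colors to $T$ contradicts Lemma~\ref{lem:cover}.
\end{proof}

\subsubsection{A Color of Large Degree}

\begin{lemma}\label{lem:large}
The maximum degree $\alpha$ of a color is at least $\tau-o(1)$.
\end{lemma}
\begin{proof}
Suppose that $\alpha\le\tau-\Omega(1)$. We repeatedly use the following consequence of the bound on the average degree.
\begin{quote}
$(*)$ Let the colors of $Y\subseteq V_j$ have degree at most $A$, where $A\ge\sigma-o(1)$. Let the other colors of $V_j$ have degree at most $A'+o(1)$. If $fA+(1-f)A'\le\sigma-\Omega(1)$ for some $f\in[0,1]$, then $w(Y)\ge f+\Omega(1)$.
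\end{quote}
Below, ``strong'' means $\eps$-strong for a sufficiently small constant $\eps$.

Let $x\in V_r$ have degree $\alpha$, and put $R=N(x)$. Let $H$ be the set of parts far from $R$, which is non-empty by Lemma~\ref{lem:cover}. Among the colors that do not meet $R$, let $c\in V_h$ have the largest degree $\beta$. Put $B=N(c)$, and let $F$ be the set of parts far from $B$. Then
\[\sigma-o(1)\le\beta\le\alpha,\qquad\alpha+\beta\le1+\xi,\qquad r\notin H,\qquad h\notin F.\]
A color that meets neither $R$ nor $B$ has degree at most $1-\alpha-\beta+o(1)$.

\emph{Step 1: the sets $F$ and $H$.} Every part of $H$ is strong for $c$, by $(*)$ with $f=\tau$ and
\[\tau\beta+\sigma(1-2\beta)=\sigma-(2\sigma-\tau)\beta.\]
In particular, $F\cap H=\varnothing$. Every part of $F$ is strong for $x$, by $(*)$ and
\begin{equation}\label{eq:strong}
\tau\alpha+\sigma(\tau-\alpha)=\sigma\tau(1+\alpha)\le\sigma-\Omega(1).
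\end{equation}
Lemma~\ref{lem:count} gives $|F\setminus\{r\}|<|H|$ and $|H\setminus\{h\}|<|F|$. Hence $|F|=|H|=O(\log n)$, with $r\in F$ and $h\in H$. The same lemma leaves no room for further strong parts, for any fixed $\eps$. Therefore:
\begin{itemize}
\item[(a)] in each part outside $F$, the colors meeting $R$ have weight at most $\tau+o(1)$;
\item[(b)] in each part outside $H$, the colors meeting $B$ have weight at most $\tau+o(1)$.
\end{itemize}
Moreover, no color outside $V_r\cup V_h$ meets both $R$ and $B$. Otherwise $x$ and $c$ would lie in a cluster $T$ of size five with $\|N(T)\|\ge2\sigma-o(1)$, contrary to Lemma~\ref{lem:cover}.

\emph{Step 2: suppose that $z$ does not meet $R$ and has degree $v\ge\tau\alpha+\Omega(1)$. Then every cluster $T\ni z$ with $|T|\le2$ uses more parts of $H$ than of $F$.}

A color meeting neither $R$ nor $N(z)$ has degree at most $1-\alpha-v+o(1)$, and
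\[\tau\alpha+\sigma(1-\alpha-v)=\sigma-\sigma(v-\tau\alpha)\le\sigma-\Omega(1).\]
By $(*)$, all parts of $H$ are strong for $z$. By $(*)$ and (a), all parts far from $N(z)$ lie in $F$. The claim follows from Lemma~\ref{lem:count} and $|F|=|H|$.

\emph{Step 3: a pair of parts.} Choose a color $z$ of degree at least $\sigma-o(1)$ in a part outside $F\cup H$. Since $\tau\alpha\le\sigma-\Omega(1)$, Step 2 with $T=\{z\}$ shows that $z$ meets $R$. So $z$ does not meet $B$. A color meeting neither $B$ nor $N(z)$ thus has degree at most $\tau-\beta+o(1)$.

Every part far from $N(z)$ lies in $H$. Indeed, in a part outside $H$, the colors meeting $B$ do not meet $R$, so they have degree at most $\beta$. (In $V_r$ there are no such colors.) If this part were far from $N(z)$, then $(*)$ and \eqref{eq:strong}, with $\beta$ in place of $\alpha$, would contradict (b).

In each part of $F$, the colors meeting $N(z)$ have weight at least $\sigma+\Omega(1)$. This is $(*)$ with $f=\sigma$, since $\sigma\alpha+\tau(\tau-\sigma)=\sigma-\sigma(\tau-\alpha)$.

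Fix a bijection $j\mapsto j'$ from $F$ to $H$. If every $j\in F$ had a color that meets $N(z)$ and sees $j'$, then attaching these colors to $z$ would contradict Lemma~\ref{lem:cover}. So some $j\in F$ satisfies $w(S_{j'}\cap V_j)\le\tau-\Omega(1)$. As $p\le e_{jj'}\le w(S_{j'}\cap V_j)\,w(S_j\cap V_{j'})$, we obtain
\[a:=w(S_j\cap V_{j'})\ge\tau+\Omega(1).\]

\emph{Step 4: the contradiction.} The colors of $V_{j'}$ do not meet $R$, so they have degree at most $\beta$. By Step 2, applied to edges between $V_{j'}$ and $V_j$, those that see $j$ have degree at most $\tau\alpha+o(1)$. Up to $o(1)$, the average degree in $V_{j'}$ is therefore at most
\[a\tau\alpha+(1-a)\beta=\sigma(\alpha+\beta)-(a-\tau)(\beta-\tau\alpha)\le\sigma-\Omega(1),\]
which is impossible.
\end{proof}

\subsubsection{Finding the Special Vertex}

We now give the letters $R,B,H,F$ new meanings. Fix either one or four colors from distinct parts, each of degree at least $\tau-o(1)$, and call them \emph{roots}. Lemma~\ref{lem:large} provides one root. We will see shortly that four exist.

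Let $R$ be the common neighborhood of the roots, and let $B$ be its complement. As $\tau>1/2$, any two roots lie in a cluster of size three. By Lemma~\ref{lem:cover}, the union of their neighborhoods has $\|\cdot\|\le\tau+o(1)$. Hence $\|R\|=\tau+o(1)$. Enlarge $\xi=o(1)$ so that $\bigl|\|R\|-\tau\bigr|\le\xi$, and put $\eta=\sqrt\xi$. We use the following terms.
\begin{itemize}
\item A color is \emph{red} if it meets $R$. Let $r_j$ be the weight of the red colors in $V_j$.
\item A \emph{hub} is a part far from $R$. Let $H$ be the set of hubs.
\item A color $c$ of a hub is \emph{good} if $\|B\setminus N(c)\|\le\eta$, and \emph{bad} otherwise.
\item $F$ is the set of parts $j$ with $\|S_j\cap B\|\le10\eta$.
\end{itemize}
By Lemma~\ref{lem:cover}, a hub exists. No hub contains a root or a red color, and $F\cap H=\varnothing$. Every hub $h$ has $\|S_h\|\le\sigma+2\xi$, and its bad colors have degree at most $\sigma+2\xi-\eta$. By the bound on the average degree, they have total weight at most $4\xi/\eta=4\eta$.

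\begin{lemma}\label{lem:F}
Let $h\in H$ and $j\in F$, and suppose that some root lies outside $V_j$. Then $r_j=\tau+O(\eta)$, the colors of $V_h$ that do not see $j$ have weight $O(\eta)$, and $V_j$ contains a color of degree at least $\tau-o(1)$.
\end{lemma}
\begin{proof}
The colors of $V_j$ have degree at most $\tau+O(\eta)$, and the non-red ones have degree $O(\eta)$. Hence $r_j\ge\tau-O(\eta)$.

No red color of $V_j$ is adjacent to a good color of $V_h$. Otherwise, attaching it to a root would give a cluster $T$ of size four with $\|N(T)\|\ge1-\eta$. So if $m$ is the weight of the colors of $V_h$ that do not see $j$, then
\[p\le e_{hj}\le(1-m)(1-r_j)+4\eta.\]
This gives $r_j\le\tau+O(\eta)$ and $m=O(\eta)$. The red colors of $V_j$ then have average degree at least $\sigma/\tau-O(\eta)=\tau-O(\eta)$.
\end{proof}

Suppose first that we have fixed a single root. We claim that $|F|\ge5$. The colors of a hub that see the part of the root have weight at least $p$. So if $|F|\le4$, then by Lemma~\ref{lem:F} some good color $c$ sees every part of $F$. But Lemma~\ref{lem:cover} gives a part $j$, not seen by $c$, with $\|S_j\cap B\|\le\xi+\eta$. This part lies in $F$, a contradiction.

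By Lemma~\ref{lem:F}, four roots therefore exist. \emph{From now on we use four roots}, with all the definitions above taken relative to them. Then Lemma~\ref{lem:F} applies to every $j\in F$.

Next, $|H|=O(\log n)$. Indeed, a random color of a hub is good and sees a given other part with probability at least $1/3$. If there were $\lceil4\ln n\rceil$ hubs, we could pick one good color in each so that all other parts are seen. Attaching them to one another would contradict Lemma~\ref{lem:cover}.

A \emph{link} is a path of at most four colors from distinct parts that starts at a red color and ends in a hub.

\begin{lemma}\label{lem:hub}
There are a hub $h$ and a set $W$ of $n-O(\log n)$ parts, none of them a hub, with the following properties.
\begin{enumerate}
\item[(i)] No link ends in $V_h$ and has all its other colors in parts of $W$.
\item[(ii)] For each good $c\in V_h$ there are disjoint sets $J(c)\subseteq F\cap W$ and $K(c)\subseteq W$ with $|K(c)|<|J(c)|$, such that no part of $J(c)$ is seen by $c$, or by a neighbor of $c$ in a part of $W\setminus K(c)$.
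\end{enumerate}
\end{lemma}
\begin{proof}
Take a maximal family of links that use pairwise disjoint sets of parts and avoid the parts of the four roots. Let $Q_0$ be the set of parts they use. All these links can be attached to any one root. So by Lemma~\ref{lem:cover} there is a hub $h\notin Q_0$.

If another hub lies outside $Q_0$, let $Q$ consist of $Q_0$ and the parts of the four roots. Otherwise let $Q=Q_0$. Each link ends in its own hub, so in both cases $|Q|\le4(|H|-1)$. Let $W$ be the set of parts outside $Q\cup H$.

In the first case, (i) holds by maximality. In the second case, a link violating (i) avoids the part of some root. Attaching it and the whole family to that root gives a cluster that uses every hub, contrary to Lemma~\ref{lem:cover}.

For (ii), let $M$ be the set of parts in $F\cap W$ that $c$ does not see. Each of them contributes weight at least $p$ to $S_h\setminus N(c)$, and $\|S_h\setminus N(c)\|\le\xi+\eta$. So $|M|\le3\eta n$. Form a bipartite graph in which $j\in M$ is joined to $l\in W$ if some color of $N(c)\cap V_l$ sees $j$. By Hall's theorem, it suffices to show that no matching covers $M$.

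Suppose that one does. Then $c$ and $|M|$ of its neighbors form a cluster that sees all of $F\cap W$. Assign the parts of $F\cap Q$ to the other hubs, at most four to each. By Lemma~\ref{lem:F}, each of these hubs has a good color that sees the parts assigned to it. This color shares a neighborhood of weight $(\sigma-o(1))n$ with $c$, so we can join it to the cluster through a new part.

We obtain a cluster of size at most $3\eta n+O(\log n)$ that contains $c$ and sees all of $F$. Lemma~\ref{lem:cover} now gives an unseen part $j$ with $\|S_j\cap B\|\le5\eta$. Thus $j\in F$, a contradiction.
\end{proof}

\subsubsection{The Exact Bound}

\begin{proof}[Proof of Theorem~\ref{thm:colup}]
Take $h$ and $W$ from Lemma~\ref{lem:hub}. Call the colors of $S_h$ \emph{blue}, and put $b_l=w(S_h\cap V_l)$. By (i), within the parts of $W$:
\begin{itemize}
\item no blue color is red or has a red neighbor;
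\item no color has a red neighbor and a blue neighbor in two different parts.
\end{itemize}
For $j\in F\cap W$ we have $p\le b_j\le1-r_j$. Lemma~\ref{lem:F} thus gives
\[b_j=\sigma+o(1),\qquad r_j-b_j\ge\tfrac15,\qquad u_j:=1-\frac p{1-b_j}=\sigma+o(1).\]

Let $L=\{l\in W:b_l\le1/2\}$, so that $F\cap W\subseteq L$. All $b_l$ with $l\ne h$ are at least $p$, and their sum is at most $(\sigma+2\xi)n$. Hence $|L|=n-O(\xi n)$. Since $\xi=o(\eta)$, every bad color $c\in V_h$ satisfies
\begin{equation}\label{eq:bad}
\sum_{l\in L}d_l(c)\le(\sigma+2\xi-\eta)n\le(p-\eta/2)|L|.
\end{equation}

For $l\in L$ and $j\in W$, let $P_{lj}$ be the set of colors of $V_l$ with both a red and a blue neighbor in $V_j$. These colors are not blue, and they have no red neighbor in any other part of $W$. In particular, for fixed $l$ the sets $P_{lj}$ are disjoint. Put
\[\pi_{lj}=w(P_{lj}),\qquad\pi_l=\sum_{j\in W}\pi_{lj}\le1,\qquad\Pi=\sum_{l\in L}\pi_l.\]

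\emph{One good color.} For each good $c\in V_h$, fix a part $j=j(c)\in J(c)$. Let $l\in L\setminus(J(c)\cup K(c))$ and $y\in V_l$. We bound $d_j(y)$ as follows.
\begin{itemize}
\item If $y\in N(c)$, then $d_j(y)=0$ by (ii).
\item If $y\in P_{lj}$, then $d_j(y)\le1$.
\item If $y\in P_{li}$ with $i\ne j$, then $d_j(y)\le1-r_j\le1-b_j-\frac15$.
\item Otherwise $y$ lacks red neighbors or lacks blue neighbors in $V_j$, so $d_j(y)\le1-b_j$.
\end{itemize}
These cases are disjoint. Summing over $y$ gives
\[p\le e_{jl}\le(1-b_j)(1-d_l(c))+\pi_{lj}-\pi_l/5.\]
As $\frac12\le1-b_j\le1$, it follows that
\[d_l(c)\le u_j+2\pi_{lj}-\pi_l/10.\]

The remaining parts of $L\setminus\{j\}$ form the set $Z=(J(c)\setminus\{j\})\cup(K(c)\cap L)$. At least half of them lie in $J(c)$, where $d_l(c)=0$. On the others, $d_l(c)\le b_l\le\frac12$. Therefore
\[\sum_{l\in Z}d_l(c)\le|Z|/4\le\sum_{l\in Z}(u_j-\pi_l/10).\]
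Since also $d_j(c)=0$, we conclude that
\begin{equation}\label{eq:good}
\sum_{l\in L}d_l(c)\le(|L|-1)u_j+2\sum_{l\in L}\pi_{lj}+\frac{\pi_j-\Pi}{10}.
\end{equation}

\emph{Averaging.} Let $\delta\le4\eta$ be the weight of the bad colors of $V_h$. Let $\mu_j$ be the weight of its good colors $c$ with $j(c)=j$. Then $\sum_j\mu_j=1-\delta$, at most $\kappa$ of the $\mu_j$ are non-zero, and $\max_j\mu_j=O(\eta)$ by Lemma~\ref{lem:F}.

Multiply \eqref{eq:good} by $w(c)$ and sum over the good colors. The terms involving $\pi$ and $\Pi$ contribute at most
\[3\Pi\max_j\mu_j-(1-\delta)\Pi/10\le0.\]
Adding \eqref{eq:bad} for the bad colors, we get
\begin{equation}\label{eq:sum}
p|L|\le\sum_{l\in L}e_{hl}\le(|L|-1)\sum_j\mu_ju_j+\delta(p-\eta/2)|L|.
\end{equation}

A color $c$ with $j(c)=j$ does not see $j$, so $p\le e_{hj}\le(1-\mu_j)b_j$. Hence $u_j\le g(\mu_j)$, where
\[g(m)=1-\frac{p}{1-p/(1-m)}=1-p-\frac{p^2}{1-m-p}.\]
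On $[0,1/10]$, the function $g$ is concave and decreasing, with $|g'|\le1$. The Cauchy--Schwarz inequality gives $\sum_j\mu_j^2\ge(1-\delta)^2/\kappa$. By Jensen's inequality,
\[\sum_j\mu_ju_j\le(1-\delta)\,g\Bigl(\frac{1-\delta}\kappa\Bigr)\le(1-\delta)\,g(1/\kappa)+\frac\delta\kappa.\]
Insert this into \eqref{eq:sum} and use $1/\kappa\le\xi\le\eta/2$. After dividing by $(1-\delta)|L|$, we obtain
\[p\le\frac{|L|-1}{|L|}\,g(1/\kappa)\le\frac{n-2}{n-1}\,g(1/\kappa).\]
This rearranges to
\[\Bigl(1-\frac{n-1}{n-2}\,p\Bigr)\Bigl(1-\frac\kappa{\kappa-1}\,p\Bigr)\ge p.\]
As $p=\sigma+o(1)$, comparison with \eqref{eq:lambda} gives $p\le\lambda(n-1,\kappa)$, contrary to our assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Lemmas~\ref{lem:pw}--\ref{lem:collow}, Theorem~\ref{thm:colup}, equation \eqref{eq:sub}, and the reduction to finitely many colors in Section~\ref{sec:prelim}.
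\end{proof}

\subsubsection{Reaching Each Part Separately}

The following statement holds for every $n$. It falls short of \eqref{eq:conj} because the paths it provides may need different colors of the same part.

\begin{proposition}\label{prop:two}
Consider a coloring model with at most $k$ colors, where $\kappa=\min(k,n-1)\ge2$, in which all edge probabilities exceed $\lambda(\kappa,\kappa)$. Then every part contains a color from which each other part can be reached by a path with at most two edges. The bound $\lambda(\kappa,\kappa)$ is best possible.
\end{proposition}
\begin{proof}
Let $p$ be the least edge probability. Suppose that each $c\in V_h$ has a part $j(c)\ne h$ that it cannot reach in this way. Draw $c,c'\in V_h$ independently, and put $j=j(c)$ and $l=j(c')$. If $j\ne l$, then $p\le e_{jl}\le(1-d_l(c))(1-d_j(c'))$, so
\[\sqrt p\le1-\tfrac12\bigl(d_l(c)+d_j(c')\bigr).\]
By independence, $d_l(c)$ and $d_j(c')$ have expectation at least $p$. Both vanish when $j=l$, which has probability at least $1/\kappa$. Averaging over the event $j\ne l$ gives $\sqrt p\le1-\frac\kappa{\kappa-1}p$, that is, $p\le\lambda(\kappa,\kappa)$. The special vertex in Lemma~\ref{lem:collow} shows sharpness.
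\end{proof}

\begin{thebibliography}{9}
\bibitem{BFS} L.~Badakhshian, V.~Falgas-Ravry and M.~Sharifzadeh. On density conditions for transversal trees in multipartite graphs. \emph{Electron. J. Combin.} 31(4), 2024. arXiv:2305.05713.
\bibitem{BSTT} A.~Bondy, J.~Shen, S.~Thomass\'e and C.~Thomassen. Density conditions for triangles in multipartite graphs. \emph{Combinatorica} 26, 2006.
\bibitem{DFH} A.~N.~Day, V.~Falgas-Ravry and R.~Hancock. Long paths and connectivity in $1$-independent random graphs. \emph{Random Structures Algorithms} 57, 2020. arXiv:1909.13771.
\bibitem{LMP} J.~Lengler, A.~Martinsson, K.~Petrova, P.~Schnider, R.~Steiner, S.~Weber and E.~Welzl. On connectivity in random graph models with limited dependencies. \emph{APPROX/RANDOM 2023}, LIPIcs 275, 30:1--30:22. arXiv:2305.02974.
\bibitem{McG} I.~McGuigan. Spanning structures in multipartite graph traversals. arXiv:2608.15005, 2026.
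\bibitem{Nagy} Z.~L.~Nagy. A multipartite version of the Tur\'an problem: density conditions and eigenvalues. \emph{Electron. J. Combin.} 18, 2011.
\end{thebibliography}

\end{document}
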